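\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\df}{\operatorname{df}}
\newcommand{\oN}{\overline{N}}

\begin{document}

\title[Short proofs of three inequalities]
{Short proofs of three inequalities on $R$- and Kazhdan-Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, valid in every Coxeter group, of three theorems of
Kobayashi: (1) positivity of the $(q-1)$-coefficients of $R$-polynomials,
(2) the quadratic criterion for singular Bruhat intervals, (3) strict decrease
of Kazhdan-Lusztig polynomials along some edge out of each singular vertex.
The first is an induction on length. The other two come from differentiating,
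once, two equations of the same shape. We also include an elementary proof of
Deodhar's inequality, on which (2) and (3) depend.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{$R$-} and \emph{Kazhdan-Lusztig polynomials} of a Coxeter group
\cite{KL} are closely tied, near $q=1$, to its \emph{Bruhat graph}
\cite{dyer91}. Carrell and Peterson \cite{carrell} used this tie to recognize
rational smoothness from vertex degrees. The basic estimate on these degrees is
\emph{Deodhar's inequality}, proved for all Coxeter groups by Dyer
\cite{dyer93}.

Kobayashi \cite{kob} expanded $R$-polynomials in powers of $q-1$ and obtained
three theorems, the last two for crystallographic groups. They are Theorems 4.7,
6.2 and 8.2 there (we use the numbering of the arXiv version). We prove all
three, for arbitrary Coxeter groups and without quoting any lemma of \cite{kob}:
\begin{itemize}
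\item \emph{Positivity of $(q-1)$-coefficients} (Theorem \ref{A}). The proof in
\cite{kob} quotes a theorem on the support of $\widetilde R$-polynomials
\cite[Theorem 2.5]{incitti}. We observe instead that distance in the Bruhat
graph obeys the same recursion as the order of vanishing of $R$ at $q=1$.
\item \emph{The quadratic criterion} (Theorem \ref{B}). The proof in \cite{kob}
finds $R''_{xy}(1)$ pair by pair, using three lemmas and a result from
\cite{kumar}, and then counts paths of length two. We compute no second
derivative and count no paths.
\item \emph{The strict inequality} (Theorem \ref{C}). Here we start from the
same identity as \cite{kob}. The gain is that the monotonicity theorem for
Kazhdan-Lusztig polynomials \cite{BM,BE} is no longer needed.
\end{itemize}

The main idea concerns the second theorem. Take the difference between
$\sum_{x\le v\le w}R_{xv}$ and $q^{\ell(x,w)}$, and divide it by $q-1$. The
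quotient satisfies a duality like the one defining Kazhdan-Lusztig polynomials.
Its value at $1$ is the defect in Deodhar's inequality, and its derivative at
$1$ is the quantity to be estimated. The second and third theorems thus become
the same first-order computation.

Sections \ref{snot} and \ref{sR} collect standard material, and Section
\ref{spos} proves Theorem \ref{A}. Defects are recalled in Section \ref{sdef}.
Theorems \ref{B} and \ref{C} follow in Sections \ref{squad} and \ref{sKL}. As in
\cite{kob}, both use Deodhar's inequality, and Theorem \ref{C} also uses
nonnegativity of Kazhdan-Lusztig polynomials. Section \ref{sdeo} proves
Deodhar's inequality; a reader content to quote it, as \cite{kob} does, can stop
after Section \ref{sKL}.

\section{Notation}\label{snot}

Let $(W,S)$ be any Coxeter system, with unit $e$, length function $\ell$ and set
of reflections $T$. Put $\ell(u,w)=\ell(w)-\ell(u)$. The Bruhat graph has an
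\emph{edge} $u\to w$ when $u^{-1}w\in T$ and $\ell(u,w)>0$. Paths are always
directed, and the length of a path is its number of edges. Bruhat order
$u\le w$ means that there is a path from $u$ to $w$. The intervals $[u,w]$ are
finite. We set
\[\oN(u,w)=\{v\in W\mid u\to v\le w\}.\]
We abbreviate $z=q-1$, and $[z^n](f)$ is the coefficient of $z^n$ when $f$ is
expanded in powers of $z$.

\begin{fact}\label{basic}
Let $s\in S$.
\begin{enumerate}
\item If $x\to y$ and $y\ne xs$, then $xs\to ys$.
\item If $u<w$, $ws<w$ and $u<us$, then $u\le ws$.
\item If $u\le w$, then some path from $u$ to $w$ has length $\ell(u,w)$.
\end{enumerate}
\end{fact}

Part (1) holds because the sets $\{t\in T\mid tx<x\}$ and
$\{t\in T\mid txs<xs\}$ differ only in $xsx^{-1}$ \cite[Corollary 1.4.4]{BB}.
Parts (2) and (3) are the lifting and chain properties
\cite[Proposition 2.2.7, Theorem 2.2.6]{BB}.

\section{$R$-polynomials}\label{sR}

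We need only the definition \cite[Section 5.1]{BB} and the inversion formula.

\begin{fact}\label{Rdef}
The polynomials $R_{uw}\in\mathbb Z[q]$ are determined by $R_{ww}=1$, by
$R_{uw}=0$ for $u\not\le w$, and by the following rule for $s\in S$ with $ws<w$:
\[R_{uw}=\begin{cases}
R_{us,ws}&\text{if }us<u,\\
(1+z)R_{us,ws}+zR_{u,ws}&\text{if }u<us.
\end{cases}\]
\end{fact}

\begin{fact}[{\cite[Lemma 2.1]{KL}}]\label{inv}
For $x\le y$,
\[\sum_{x\le v\le y}R_{xv}(q)\,q^{\ell(v,y)}R_{vy}(q^{-1})=\delta_{xy}.\]
\end{fact}

\section{Positivity of $R$-polynomials}\label{spos}

\begin{defn}
The \emph{absolute length} $a(u,w)$ is the least length of a path from $u$ to
$w$. We put $a(u,w)=\infty$ if $u\not\le w$.
\end{defn}

\begin{lem}\label{dist}
Let $s\in S$ and $ws<w$. Then
\[a(u,w)=\min\{a(us,ws),\,1+a(u,ws)\}.\]
If also $us<u$, then $a(u,w)=a(us,ws)$.
\end{lem}

\begin{proof}
Put $m=1+a(u,ws)$, and call an edge of the form $x\to xs$ an \emph{$s$-edge}.
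By Fact \ref{basic} (1), right multiplication by $s$ is a length-preserving
involution on the paths without $s$-edges.

If a path from $u$ to $w$ has an $s$-edge, delete the last one and multiply the
part after it by $s$. If a path from $us$ to $ws$ has an $s$-edge, delete the
first one and multiply the part before it by $s$. Either way we get a path from
$u$ to $ws$ with one edge fewer, so the original path had length at least $m$.
Hence
\[\min\{a(u,w),m\}=\min\{a(us,ws),m\}.\]
The edge $ws\to w$ gives $a(u,w)\le m$. If $us<u$, the edge $us\to u$ gives
$a(us,ws)\le m$ as well.
\end{proof}

\begin{thm}\label{A}
For all $u,w\in W$, the integer $[(q-1)^n](R_{uw})$ is positive if
$a(u,w)\le n\le\ell(u,w)$, and is zero otherwise. In particular, for $u\le w$
the order of vanishing of $R_{uw}$ at $q=1$ is $a(u,w)$.
\end{thm}

\begin{proof}
We use induction on $\ell(w)$. The claim is clear unless $u<w$. In that case
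put $\ell=\ell(u,w)$ and choose $s\in S$ with $ws<w$. If $us<u$, then passing to
$(us,ws)$ changes none of $R$, $a$ and $\ell$.

If $u<us$, then $R_{uw}=(1+z)R_{us,ws}+zR_{u,ws}$, and both summands lie in
$\mathbb N[z]$. The exponents occurring in the first are those with
$a(us,ws)\le n\le\ell-1$; there are none if $us\not\le ws$. The exponents
occurring in the second are those with $1+a(u,ws)\le n\le\ell$, and this range
is nonempty by Fact \ref{basic} (2). By Lemma \ref{dist}, the union of the two
ranges is $a(u,w)\le n\le\ell$.
\end{proof}

\begin{rmk}
Nonnegativity alone is visible in the recursion and in Deodhar's formula
\cite{deodhar}; the work lies in locating the lowest term. The link between
$a(e,w)$ and $R_{ew}$ is due to Dyer \cite{dyer01}. Translating paths by a
simple reflection is a familiar device; see for instance \cite{BGL}.
\end{rmk}

The next lemma is the only calculus we need. It restates the known value of
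$R'_{uw}(1)$ \cite[Chapter 5, Exercise 35]{BB}.

\begin{lem}\label{diff}
Let $x\le w$ and $g=\sum_{x\le v\le w}R_{xv}f_v$, where
$f_v\in\mathbb Z[q,q^{-1}]$. Then
\[g(1)=f_x(1)\quad\text{and}\quad g'(1)=f_x'(1)+\sum_{v\in\oN(x,w)}f_v(1).\]
\end{lem}

\begin{proof}
By the product rule, it suffices to show for $x<v$ that, modulo $z^2$, we have
$R_{xv}\equiv z$ if $x\to v$ and $R_{xv}\equiv0$ otherwise. The second case is
part of Theorem \ref{A}. Let $x\to v$, and choose $s\in S$ with $vs<v$. If
$x=vs$, the recursion gives $R_{xv}=z$. If not, then $xs\to vs$, and $z$ divides
both $R_{xs,vs}$ and $R_{x,vs}$. So $R_{xv}\equiv R_{xs,vs}\equiv z$ by
induction on $\ell(v)$.
\end{proof}

\section{Defects and singularities}\label{sdef}

\begin{defn}
For $x\le w$, the \emph{defect} is $\df(x,w)=|\oN(x,w)|-\ell(x,w)$.
\end{defn}

Note that $\df(x,w)=0$ whenever $\ell(x,w)\le1$.

\begin{fact}[Deodhar's inequality \cite{dyer93}]\label{deo}
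If $x\le w$, then $\df(x,w)\ge0$.
\end{fact}

\begin{defn}
An interval $[u,w]$ is \emph{rationally smooth} if $\df(x,w)=0$ for all
$x\in[u,w]$, and \emph{singular} otherwise.
\end{defn}

This is one of the equivalent conditions taken as the definition in
\cite[Section 5]{kob}.

\section{The quadratic criterion}\label{squad}

\begin{thm}\label{B}
Let $u\le w$. For every $x$ with $u\le x<w$,
\begin{equation}\label{quad}
[(q-1)^2]\Bigl(\sum_{x\le v\le w}R_{xv}\Bigr)\ge\binom{\ell(x,w)}{2}.
\end{equation}
The interval $[u,w]$ is singular exactly when \eqref{quad} is strict for at
least one such $x$.
\end{thm}

\begin{proof}
For $x\le w$, set
\[\Sigma_x=\sum_{x\le v\le w}R_{xv},\qquad
D_x=\frac{\Sigma_x-q^{\ell(x,w)}}{q-1}.\]
Lemma \ref{diff} with all $f_v=1$ shows that $D_x$ is a polynomial with
$D_x(1)=\df(x,w)$. Also $D_x'(1)=[z^2](\Sigma_x-q^{\ell(x,w)})$ is the left side
of \eqref{quad} minus the right side.

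Multiply Fact \ref{inv} by $q^{\ell(y,w)}$ and sum over $y\in[x,w]$:
\[q^{\ell(x,w)}=\sum_{x\le v\le w}R_{xv}(q)\,q^{\ell(v,w)}\Sigma_v(q^{-1}).\]
Subtract this from the definition of $\Sigma_x$ and divide by $q-1$. Since
$1-q^{\ell(v,w)}\Sigma_v(q^{-1})=(q-1)q^{\ell(v,w)-1}D_v(q^{-1})$, we obtain the
duality
\begin{equation}\label{dual}
D_x(q)=\sum_{x\le v\le w}R_{xv}(q)\,q^{\ell(v,w)-1}D_v(q^{-1}).
\end{equation}
Lemma \ref{diff} turns \eqref{dual} into
\begin{equation}\label{exact}
2D_x'(1)=(\ell(x,w)-1)\df(x,w)+\sum_{v\in\oN(x,w)}\df(v,w).
\end{equation}
For $x<w$, every term on the right is nonnegative by Fact \ref{deo}, which
proves \eqref{quad}. If $[u,w]$ is rationally smooth, all these terms vanish for
every $x\in[u,w]$. If it is singular, take $x\in[u,w]$ with $\df(x,w)>0$. Then
$\ell(x,w)\ge2$, so the first term is positive.
\end{proof}

\begin{ex}
Let $w=3412$ in type $\mathrm A_3$. The defect is $1$ at $e$ and at $1324$, and
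is $0$ elsewhere. We have $\Sigma_e=1+5z+8z^2+5z^3+z^4$, so $D_e=q^2$. The only
other nonzero $D_x$ is $D_{1324}=q$. At $x=e$, equation \eqref{dual} reads
$q^2=q+(q-1)q$, and \eqref{exact} reads $2(8-6)=3\cdot1+1$.
\end{ex}

\section{A strict inequality of KL polynomials}\label{sKL}

We use two properties of the Kazhdan-Lusztig polynomials $P_{uw}$.

\begin{fact}[{\cite[Section 5.1]{BB}}]\label{Pdef}
For $u\le w$, we have $P_{uw}(0)=1$ and
\[q^{\ell(u,w)}P_{uw}(q^{-1})=\sum_{u\le v\le w}R_{uv}(q)P_{vw}(q).\]
\end{fact}

\begin{fact}[Nonnegativity]\label{Ppos}
Every $P_{uw}$ lies in $\mathbb N[q]$. See \cite[Theorem 12.2.9]{kumar} for
crystallographic groups and \cite{EW} in general.
\end{fact}

\begin{thm}\label{C}
Let $u\le w$ and $P_{uw}(1)>1$. Then some $t\in T$ satisfies $u\to ut\le w$ and
\[P_{uw}(1)>P_{ut,w}(1)>0.\]
\end{thm}

\begin{proof}
Lemma \ref{diff} applied to Fact \ref{Pdef} gives
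\[\ell(u,w)P_{uw}(1)-2P'_{uw}(1)=\sum_{v\in\oN(u,w)}P_{vw}(1).\]
Subtract both sides from $|\oN(u,w)|\,P_{uw}(1)$:
\begin{equation}\label{drop}
\df(u,w)P_{uw}(1)+2P'_{uw}(1)=\sum_{v\in\oN(u,w)}\bigl(P_{uw}(1)-P_{vw}(1)\bigr).
\end{equation}
As $P_{uw}$ is a nonconstant element of $\mathbb N[q]$, we have $P'_{uw}(1)>0$.
By Fact \ref{deo}, the left side of \eqref{drop} is therefore positive, and so
is the summand of some $v=ut$. Finally, $P_{vw}(1)\ge P_{vw}(0)=1$.
\end{proof}

\begin{rmk}
The first identity in this proof is \cite[Lemma 8.1]{kob}, and the idea of
differentiating Fact \ref{Pdef} goes back to Carrell and Peterson
\cite{carrell}. Each summand in \eqref{drop} is less than $P_{uw}(1)$, so at
least $\df(u,w)+1$ of them are positive. This recovers the count in the proof of
\cite[Theorem 8.2]{kob}. Monotonicity, which says that
$P_{uw}-P_{vw}\in\mathbb N[q]$ for $u\le v\le w$, is needed only if one wishes
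to restate Theorem \ref{C} coefficientwise.
\end{rmk}

\section{A proof of Deodhar's inequality}\label{sdeo}

We close by proving Fact \ref{deo}. The strategy is Dyer's \cite{dyer93}: find a
nonzero rational function whose poles lie along the edges at $x$, and compare
degrees. He works in the nil Hecke ring; see also \cite[Section 3]{williamson}
for the Chevalley recursion and its positivity. We work instead with operators
$L_\lambda$ written directly on the Bruhat graph. These are not new. Up to
conventions, they are the Chevalley operators for Chern-Schwartz-MacPherson
classes \cite{AMSS}, familiar also from graded Hecke algebras.

Every interval lies in a finitely generated standard parabolic subgroup, so we
may take $S$ finite. We use the reflection representation of
\cite[Proposition 2.1]{soergel}, with the usual properties of roots
\cite[Sections 5.4--5.7]{humphreys}.

\begin{fact}\label{rep}
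There are a finite-dimensional real representation $V$ of $W$, vectors
$\alpha_t\in V$ and linear forms $\alpha_t^\vee\in V^*$ ($t\in T$) with the
following properties.
\begin{enumerate}
\item $t\lambda=\lambda-\alpha_t^\vee(\lambda)\alpha_t$. For $s\in S$, we have
$\alpha_s^\vee\circ s=-\alpha_s^\vee$, and
$\alpha_t^\vee\circ s=\alpha_{sts}^\vee$ if $t\ne s$.
\item There are $\rho\in V$ and $h\in V^*$ such that $\alpha_t^\vee(\rho)>0$ for
all $t$, and $h(v\alpha_t)>0$ whenever $v\to vt$.
\item If $g\in W$ and $g\notin T\cup\{e\}$, then $g-1$ has rank at least $2$ on
$V$.
\end{enumerate}
\end{fact}

(For (2), take $\alpha_s^\vee(\rho)=h(\alpha_s)=1$ for all $s\in S$.) By (1) and
(2), $h(v\rho)$ decreases strictly along edges, so $h(x\rho-v\rho)>0$ for $x<v$.

Let $A$ be the symmetric algebra of $V$ and $K$ its fraction field. Let $M$ be
the $K$-vector space with basis $\{b_v\}_{v\in W}$, on which $W$ acts
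$K$-linearly by $b_vs=b_{vs}$. For $\lambda\in V$, define a $K$-linear operator
on $M$ by
\[L_\lambda b_v=(v\lambda)\,b_v+\sum_{t\in T,\ vt<v}\alpha_t^\vee(\lambda)\,b_{vt}.\]

\begin{lem}\label{comm}
The operators $L_\lambda$ commute with one another.
\end{lem}

\begin{proof}
For $s\in S$ and $m\in M$, we have
\[L_\lambda(ms)=(L_{s\lambda}m)s+\alpha_s^\vee(\lambda)m.\]
Indeed, take $m=b_v$. By Facts \ref{basic} (1) and \ref{rep} (1), the term of
$t\ne s$ on the right matches the term of $sts$ on the left. Each side has the
term $(vs\lambda)b_{vs}$. What remains on each side is
$\alpha_s^\vee(\lambda)b_v$ if $v<vs$, and $0$ if $vs<v$. Using this relation
twice gives
\[L_\mu L_\lambda(ms)=(L_{s\mu}L_{s\lambda}m)s+L_\nu m,\qquad
\nu=\alpha_s^\vee(\mu)\,s\lambda+\alpha_s^\vee(\lambda)\,\mu.\]
Since $\nu$ is symmetric in $\lambda$ and $\mu$, we get
$[L_\mu,L_\lambda](ms)=([L_{s\mu},L_{s\lambda}]m)s$. All commutators kill $b_e$,
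so by induction on $\ell(v)$ they kill every $b_v$.
\end{proof}

\begin{proof}[Proof of Fact \ref{deo}]
Fix $x$. Put $F(x)=1$ and $F(v)=0$ for $v\not\ge x$. For $v>x$, define
$F(v)\in K$ recursively by the case $\lambda=\rho$ of
\begin{equation}\label{chev}
(x\lambda-v\lambda)F(v)=\sum_{t\in T,\ vt<v}\alpha_t^\vee(\lambda)F(vt).
\end{equation}

We first show that \eqref{chev} holds for every $\lambda$. View $F$ as the
linear form $b_v\mapsto F(v)$ on $M$, so that $FL_\rho=(x\rho)F$. By Lemma
\ref{comm}, the form $G=FL_\lambda-(x\lambda)F$ also satisfies
$GL_\rho=(x\rho)G$, and hence the same recursion as $F$. But $G(b_v)=0$ unless
$v>x$. So $G=0$, which is \eqref{chev}.

Next put $\Pi_v=\prod_{y\in\oN(x,v)}(x\rho-y\rho)$ for $v\ge x$. We claim that
$\Pi_vF(v)\in A$. This is clear for $v=x$. For $v>x$, let $\Pi$ be the product
of those factors of $\Pi_v$ with $y\ne v$. It is a multiple of $\Pi_{vt}$
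whenever $x\le vt<v$. Thus induction and \eqref{chev} give
\[(x\lambda-v\lambda)\,\Pi\,F(v)\in A\quad\text{for all }\lambda\in V.\]
If $x\to v$, take $\lambda=\rho$. Otherwise $\Pi=\Pi_v$, and by Fact \ref{rep}
(3) two of the vectors $x\lambda-v\lambda$ are linearly independent. They are
coprime in $A$, so $\Pi_vF(v)\in A$ by unique factorization.

Finally, unfold the recursion at $\lambda=\rho$:
\[F(w)=\sum\ \prod_{i=1}^k\frac{\alpha_{t_i}^\vee(\rho)}{x\rho-v_i\rho},\]
summed over all paths $x=v_0\to\dots\to v_k=w$, where $t_i=v_{i-1}^{-1}v_i$.
Substitute $h(\lambda)\tau$ for each $\lambda\in V$, with $\tau$ a variable. A
path of length $k$ then contributes a positive multiple of $\tau^{-k}$, so
$\tau^{-\ell(x,w)}$ occurs by Fact \ref{basic} (3). Meanwhile $\Pi_w$ becomes a
positive multiple of $\tau^{|\oN(x,w)|}$. Their product is a polynomial in
$\tau$, and therefore $|\oN(x,w)|\ge\ell(x,w)$.
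\end{proof}

\end{document}
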